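# Asynchronous average-reward Q-learning without local clocks, and the convergence of R-learning

Claude

*Autonomous unpublished manuscript*

## Abstract

R-learning was proposed by Schwartz in 1993 for maximizing the long-run average reward of a Markov decision process (MDP), and its convergence has remained open. Its successors, RVI Q-learning and Differential Q-learning, have convergence proofs that rely on local clocks: step sizes indexed by visit counts, which equalize the speeds of the table entries. We analyze the three algorithms together and allow these speeds to be unequal, time-varying and history-dependent.

We prove that R-learning and Differential Q-learning converge almost surely on every finite communicating MDP, with a global clock and any exploration rule whose action probabilities are bounded below. The step size of the reward-rate estimate must be small relative to that of the table, and a vanishing ratio works for every MDP. With exact Bellman residuals, the iterates converge R-linearly on every weakly communicating MDP. We also show that R-learning must test greediness before it updates the table: with the opposite order, it fails on an MDP with one state.

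## 1 Introduction

This paper concerns the average-reward optimality equation of a finite MDP:

$$
\text{find }(q,\rho)\in\mathbb R^{N}\times\mathbb R\quad\text{such that}\quad \delta(q,\rho)\triangleq Tq-q-\rho\mathbf 1=0. \tag{P}
$$

The table $q$ has one entry for each of the $N$ state–action pairs, and

$$
(Tq)(i)\triangleq r(i)+\sum_{s}p(s\mid i)\max_a q(s,a).
$$

Here $r(i)$ is the mean reward of the pair $i$, and $p(\cdot\mid i)$ is the law of the next state. A solution gives the optimal reward rate and, by acting greedily, an optimal policy. Applications include queueing control, scheduling and other tasks without resets.

A learning agent does not know $r$ or $p$. After each transition it uses a temporal-difference (TD) error to correct the entry it has just visited, and possibly its estimate of $\rho$. The computation is therefore asynchronous. We work under the conditions in which such algorithms are normally run:

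**(i)** The order and frequency of the updates may depend on the whole past, including the current table, as under $\epsilon$-greedy exploration. The frequencies need not converge.

**(ii)** The step sizes need not compensate for unequal frequencies. One sequence, indexed by global time, may serve all entries.

Discounted Q-learning converges under (i) and (ii) because its Bellman operator is a contraction [21]. The operator in (P) is only nonexpansive, and the feedback through $\rho$ destroys even that property. Two questions have remained open as a result. The first is whether R-learning [14] converges. The second, stated in [2], is whether the average-reward algorithms known to converge with local clocks also converge with a global clock. We address both for the control problem (P).

### 1.1 Main contributions

**• Convergence of R-learning.** On every communicating MDP, R-learning finds the optimal reward rate, its table approaches the solution set of (P), and its greedy policies are eventually optimal (Theorem 3). The ratio of its two step sizes must eventually be below a threshold. A ratio that tends to zero requires no knowledge of the MDP.

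**• Removal of local clocks.** The same holds for Differential Q-learning and for RVI Q-learning with a small nonnegative linear reference function. In fact, the reward rate may be learned from *any* nonnegative weighting of the TD errors that is small enough and has infinite total mass (Theorem 2). We do not assume that the MDP is unichain or aperiodic, or that the solution is unique up to constants.

**• Convergence rates.** With exact residuals, the iterates converge R-linearly (Theorem 1). With sampled transitions and step sizes of order $n^{-\nu}$, $1/2<\nu<1$, the error is almost surely $O(\sqrt{n^{-\nu}\log n})$ (Theorem 3).

**• The timing of the greedy test.** R-learning updates $\rho$ only on greedy actions. The pseudocode in [17, Sec. 6.7] lists this test after the table update. Read literally, that version can fail however small the step-size ratio is (Theorem 4).

**• Line of analysis.** We adapt the method developed by Tian, Sun and Scutari [18] for asynchronous decentralized optimization. They average a convex function of the local variables with weights generated by the realized asynchronous trajectory. Descent of this Lyapunov function lets them use a Luo–Tseng error bound [10] in place of strong convexity, and a small-gain argument closes the loop.

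In [18], strong connectivity keeps the agents' weights bounded below. Here greedy policies may have several recurrent classes, so weights can vanish. We handle this by an induction that controls one heavily weighted coordinate at a time. The induction yields the main structural fact of the paper: if $\rho$ is frozen, then after a transient *every* expected TD error is comparable to $\rho^\star-\rho$ and has the same sign (Proposition 6).

### 1.2 Related works

**On R-learning.** The algorithms of Schwartz [14] and Singh [16] were introduced without convergence proofs; see [11] and the account in [22]. SSP Q-learning [1] and the method of Gosavi [7] are provably convergent, but they need a state that is recurrent under all policies. We know of no earlier proof for R-learning on general communicating MDPs, with either kind of clock.

**On the asynchronous model.** Abounadi, Bertsekas and Borkar [1] proved convergence of RVI Q-learning. Wan, Naik and Sutton [22] did so for Differential Q-learning, and [23, 24] extended these results to weakly communicating models. These works use local clocks and schedule conditions that make the limiting differential equation the synchronous one.

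The closest work to ours is by Blaser, Wang and Zhang [4]. They remove the local clock for differential TD, the *policy evaluation* algorithm, under a fixed behavior policy. Their general off-policy result requires a small step-size ratio, and its proof examines the spectrum of one fixed matrix. Antrobius and Zhang [2] show that differential TD can diverge with a global clock, so a restriction on the ratio is needed already in that linear case. In the control problem the operator is nonlinear and the update frequencies move with the iterates, so the spectral argument does not apply.

**On the convergence rate.** Schweitzer and Federgruen [15] proved geometric convergence of synchronous undiscounted value iteration. Recent quantitative results for average-reward learning include [5, 6, 9, 25]. Our constants are far too conservative to compete on sample complexity. Our contribution lies in the algorithms and schedules covered.

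**On the tools.** The weights of [18] are absolute probability sequences in the sense of Kolmogorov and Blackwell [3]. Touri and Nedić [19] used them to build comparison functions for averaging dynamics. Convergence of partially asynchronous nonexpansive iterations that have a fixed point goes back to Tseng, Bertsekas and Tsitsiklis [20]; Corollary 4(ii) is a uniform statement of that kind. Our error bound follows from the polyhedral theory of Hoffman [8] and Robinson [13], and we claim no novelty for it.

### 1.3 Notation

We write $\|\cdot\|$ for the maximum norm and $\mathrm{sp}(q)\triangleq\max_i q(i)-\min_i q(i)$. Vector inequalities hold entrywise, and $a^{\pm}\triangleq\max(\pm a,0)$. Stochastic matrices are row stochastic. A map $F:\mathbb R^N\to\mathbb R^N$ is *topical* if it preserves order and $F(x+c\mathbf 1)=F(x)+c\mathbf 1$ for all $c\in\mathbb R$. Topical maps are nonexpansive, and $T$ is topical. If $F$ is topical, so is its *mirror* $x\mapsto-F(-x)$.

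## 2 Problem setup

**Assumption 1 (On the MDP).** The state and action sets are finite, and the rewards have finite variance. The MDP is weakly communicating: there is a closed class $\mathcal S_0$ of states, each reachable from each other under some policy, and all other states are transient under every policy.

The MDP is *communicating* if $\mathcal S_0$ contains all states. Under Assumption 1, (P) has a solution, and every solution has $\rho=\rho^\star$, the optimal reward rate [12, Ch. 8–9]. Define

$$
\mathcal Q^\star\triangleq\{q:\delta(q,\rho^\star)=0\},\qquad E(q)\triangleq\min_{q^\star\in\mathcal Q^\star}\|q-q^\star\|.
$$

The set $\mathcal Q^\star$ is closed and invariant under adding constants. It may have further degrees of freedom and may be nonconvex [23]. Since $T$ is nonexpansive,

$$
\|\delta(q,\rho)-(\rho^\star-\rho)\mathbf 1\|\le 2E(q). \tag{1}
$$

### 2.1 The error bound

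The following converse of (1) is our substitute for contraction. It is proved in Appendix A.

**Lemma 1.** Under Assumption 1, $\mathrm{sp}$ is bounded on $\mathcal Q^\star$, and there is $\kappa>0$ such that

$$
E(q)\le\kappa\,\|\delta(q,\rho^\star)\|\qquad\text{for all }q\in\mathbb R^N. \tag{2}
$$

## 3 Algorithmic framework

### 3.1 A general recursion

Given nonnegative step sizes $\alpha_n(i)$ and $\beta_n(i)$, consider

$$
Q_{n+1}(i)=Q_n(i)+\alpha_n(i)\,\hat\delta_n(i),\qquad 
\rho_{n+1}=\rho_n+\sum_i\beta_n(i)\,\hat\delta_n(i). \tag{3}
$$

In *planning*, $\hat\delta_n=\delta(Q_n,\rho_n)$, and (3) is an asynchronous relative value iteration. In *learning*,

$$
\hat\delta_n(i)=R_n^i-\rho_n+\max_aQ_n(S_n^i,a)-Q_n(i). \tag{4}
$$

In the learning case there is a filtration $(\mathcal F_n)$ for which $Q_n,\rho_n,\alpha_n,\beta_n$ are $\mathcal F_n$-measurable. The sample $(R^i_n,S^i_n)$ is $\mathcal F_{n+1}$-measurable. Given $\mathcal F_n$, it has the law of the reward and next state of the pair $i$. Only pairs with a nonzero step size need to be sampled.

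### 3.2 Case study: learning along one trajectory

Let $\mathcal H_n$ be the history up to and including the state $S_n$. The agent chooses an action $A_n$, and $\mathcal F_n$ includes this choice. For deterministic sequences $\lambda_n,\gamma_n>0$, set

$$
\alpha_n(i)=\lambda_n\,1\{i=(S_n,A_n)\},\qquad \beta_n(i)=\gamma_n\,\chi_n\,1\{i=(S_n,A_n)\}. \tag{5}
$$

The gate $\chi_n$ selects the algorithm.

1. **Differential Q-learning** [22] takes $\chi_n=1$.
2. **R-learning** [14] takes $\chi_n=1\{Q_n(S_n,A_n)=\max_aQ_n(S_n,a)\}$. When $\chi_n=1$, the TD error (4) coincides with Schwartz's increment $R_n-\rho_n+\max_aQ_n(S_{n+1},a)-\max_aQ_n(S_n,a)$.

**RVI Q-learning** [1, 22] with reference function $\rho_n=f^\top Q_n$, where $0\ne f\ge0$, is also an instance of (3). It corresponds to $\beta_n(i)=f(i)\alpha_n(i)$.

## 4 Convergence

**Assumption 2 (Asynchronous model).** There are constants $0<m\le M$ and times $n_0<n_1<\cdots$ such that $\alpha_n(i)\le1/2$ for $n\ge n_0$, and the *epochs* $J_k\triangleq\{n_k,\dots,n_{k+1}-1\}$ satisfy

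$$
m\le\sum_{n\in J_k}\alpha_n(i)\le M\qquad\text{for all }i\text{ and }k.
$$

The entries must thus move at comparable speeds, but the ratio $M/m$ is arbitrary. The epochs are used only in the analysis. They may be random and need not be stopping times. We measure the gain of an epoch and the error by

$$
b_k\triangleq\sum_{n\in J_k}\sum_i\beta_n(i),\qquad Z_n\triangleq E(Q_n)+|\rho_n-\rho^\star|.
$$

**Theorem 1 (Linear convergence).** Under Assumptions 1 and 2, there are $\bar b,c,C>0$, depending only on the MDP, $m$ and $M$, with the following property. Let $(Q_n,\rho_n)$ satisfy (3), with $b_k\le\bar b$ for all $k$ and $\|\hat\delta_n-\delta(Q_n,\rho_n)\|\le\sigma$ for all $n\ge n_0$. Then

$$
Z_n\le C\exp\Big(-c\sum_{j<k}b_j\Big)Z_{n_0}+C\sigma,\qquad n\in J_k. \tag{6}
$$

If $\sigma=0$ and $\inf_kb_k>0$, then $(Q_n,\rho_n)$ converges to a solution of (P), R-linearly in the number of epochs.

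**Theorem 2 (Almost sure convergence).** Consider (3)–(4) under Assumption 1. Suppose that, almost surely, Assumption 2 holds and

$$
\sup_k b_k\le\bar b,\qquad \sum_kb_k=\infty,\qquad \sum_{n,i}\big(\alpha_n(i)^2+\beta_n(i)^2\big)<\infty .
$$

Then, almost surely, $Z_n\to0$, and for all large $n$ every deterministic policy that is greedy for $Q_n$ is optimal.

Along a single trajectory, the schedule conditions follow from exploration.

**Theorem 3 (R-learning and Differential Q-learning).** Let the MDP be communicating and satisfy Assumption 1, and let $\mu>0$. There is $\bar\eta>0$, depending only on the MDP and $\mu$, such that the following holds for both algorithms. The initial values are arbitrary, and so is the exploration rule, provided that $\mathbb P(A_n=a\mid\mathcal H_n)\ge\mu$ for every available action $a$.

(i) Suppose that $\lambda_n$ is nonincreasing and

$$
\sum_n\lambda_n=\sum_n\gamma_n=\infty,\qquad\sum_n\lambda_n^2<\infty,\qquad\limsup_n\gamma_n/\lambda_n<\bar\eta.
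$$

Then the conclusions of Theorem 2 hold.

(ii) Suppose that the rewards are bounded, $\lambda_n=\lambda_0(n+1)^{-\nu}$ with $\nu\in(1/2,1]$, and $\gamma_n=\eta\lambda_n$ with $0<\eta<\bar\eta$. If $\nu<1$, then $Z_n=O(\sqrt{n^{-\nu}\log n})$ almost surely. If $\nu>2/3$, then $Q_n$ converges almost surely to a point of $\mathcal Q^\star$.

For example, $\lambda_n=(n+1)^{-3/4}$ and $\gamma_n=(n+1)^{-1}$ satisfy (i) for every communicating MDP and every $\mu$.

The last result concerns the *late-test variant* of R-learning. This variant first computes $Q_{n+1}$. If $A_n$ maximizes $Q_{n+1}(S_n,\cdot)$, it then adds to $\rho_n$ the quantity

$$
\gamma_n\big(R_n-\rho_n+\max_aQ_{n+1}(S_{n+1},a)-\max_aQ_{n+1}(S_n,a)\big).
$$

**Theorem 4 (Failure of the late test).** There are a one-state MDP with $\rho^\star=0$, an $\epsilon$-greedy exploration rule with $\epsilon>0$, and an integer $n_*$ with the following property. Let $\lambda_n=1/(n+n_*)$ and $\gamma_n=\eta_n\lambda_n$, where $(\eta_n)$ is any nonincreasing sequence in $(0,1]$. Started from $Q_0=0$ and $\rho_0=1/2$, the late-test variant satisfies

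$$
\mathbb P(\rho_n\ge1/4\text{ for all }n)\ge1/2 .
$$

## 5 Proof of Theorem 1

### 5.1 Roadmap of the proof

The argument is deterministic. We fix the realized step sizes and use them in every auxiliary sequence, so it does not matter how they were generated.

Put $D_n\triangleq\mathrm{diag}(\alpha_n)$, $\omega\triangleq4^{-M}$ and $\bar M\triangleq NM$. A *window* is a union of consecutive epochs. Since $1-a\ge4^{-a}$ on $[0,1/2]$, every window $\mathcal J$ of $h$ epochs satisfies

$$
\prod_{n\in\mathcal J}(1-\alpha_n(i))\ge\omega^h,\qquad\sum_{n\in\mathcal J}\|\alpha_n\|\le h\bar M. \tag{7}
$$

Write $g^k\triangleq\rho^\star-\rho_{n_k}$, $E^k\triangleq E(Q_{n_k})$ and $Z^k\triangleq Z_{n_k}$. We aim at the system

$$
\begin{aligned}
|g^{k+1}|&\le(1-c_1b_k)|g^k|+b_k\zeta^k,\\
E^{k+1}&\le K|g^k|+\zeta^k,
\end{aligned}
\qquad\zeta^k\triangleq2\epsilon Z^{k-L}+C_L\sigma,\qquad k\ge L. \tag{8}
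$$

The constants $c_1$ and $K$ will not depend on $\epsilon$. The tolerance $\epsilon$ can be made arbitrarily small by increasing $L$ and decreasing $\bar b$.

**• Step 1: Asymptotic monotonicity.** A weighted Lyapunov function shows that asynchronous iterates of a topical map become almost nondecreasing whenever $F(u)\ge u$ for some $u$.

**• Step 2: Alignment of the TD errors.** With $\rho$ frozen, Step 1 and the error bound give contraction of $E$ and show that all residuals acquire the sign of $\rho^\star-\rho$.

**• Step 3: Small gain.** We let $\rho$ move slowly, derive (8), and solve it.

Statements about sequences started at $n_0$ apply equally to sequences started at any $n_k$.

### 5.2 Step 1: Asymptotic monotonicity

#### 5.2.1 Preliminaries

Let $F$ be topical. An *$F$-trajectory* is a sequence satisfying $x_{n+1}=x_n+D_n(F(x_n)-x_n)$. Each one-step map is topical. Hence two $F$-trajectories keep their order, and their distance does not increase.

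Each difference $F_i(x)-F_i(z)$ lies between the smallest and the largest entry of $x-z$. Therefore

$$
F(x)-F(z)=P(x-z)\quad\text{for some stochastic matrix }P=P(x,z). \tag{9}
$$

The residual $\varphi_n\triangleq F(x_n)-x_n$ of an $F$-trajectory satisfies

$$
\varphi_{n+1}(i)=(1-\alpha_n(i))\varphi_n(i)+F_i(x_{n+1})-F_i(x_n). \tag{10}
$$

Consequently, once $\varphi_n\ge0$, the residual stays nonnegative and the trajectory is nondecreasing.

Finally, suppose that $x'_{n+1}=x'_n+D_n(F(x'_n)-x'_n+\xi_n)$ on a window of $h$ epochs, and that $x'$ agrees with the $F$-trajectory $x$ at the start of the window. By nonexpansiveness and (7), up to the end of the window,

$$
\|x'_n-x_n\|\le h\bar M\max_j\|\xi_j\|. \tag{11}
$$

#### 5.2.2 The weighted Lyapunov function and its descent

**Lemma 2.** Let $P_n$ be stochastic matrices, let $W_n\triangleq I+D_n(P_n-I)$, and let $e_{n+1}=W_ne_n+\xi_n$ for $s\le n<t$. Given a probability vector $\psi_t$, define

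$$
\psi_n^\top\triangleq\psi_{n+1}^\top W_n,\qquad\mathcal L_n\triangleq\sum_i\psi_n(i)\,e_n(i)^2,\qquad v_n\triangleq P_ne_n-e_n .
$$

Then every $\psi_n$ is a probability vector, and:

(i) $\psi_{n+1}^\top e_{n+1}=\psi_n^\top e_n+\psi_{n+1}^\top\xi_n$;

(ii) $\psi_n(i)\ge(1-\alpha_n(i))\,\psi_{n+1}(i)$;

(iii) if $\xi_n=0$, then $\mathcal L_{n+1}\le\mathcal L_n-\frac12\sum_i\psi_{n+1}(i)\,\alpha_n(i)\,v_n(i)^2$.

*Proof.* The matrix $W_n$ is stochastic, with $W_n(i,i)\ge1-\alpha_n(i)$. This gives everything except (iii). For (iii), write $a=\alpha_n(i)$. By Jensen's inequality,

$$
\sum_jW_n(i,j)e_n(j)^2\ge(1-a)e_n(i)^2+a\,(P_ne_n)(i)^2=e_{n+1}(i)^2+a(1-a)v_n(i)^2 .
$$

Multiply by $\psi_{n+1}(i)$, sum over $i$, and use $a\le1/2$. ∎

#### 5.2.3 From descent to monotonicity

The total decrease of coordinate $i$ on a window $\mathcal J$ is

$$
\mathrm{Dec}_i(\mathcal J)\triangleq\sum_{n\in\mathcal J}(x_{n+1}(i)-x_n(i))^- .
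$$

**Proposition 3.** For every integer $h\ge1$ and every $\epsilon>0$ there is an integer $\ell(h,\epsilon)$, depending otherwise only on $N$ and $M$, with the following property. Let $F$ be topical, let $F(u)\ge u$, and let $x$ be an $F$-trajectory with $\|x_{n_0}-u\|\le\Delta$. Then the first $\ell(h,\epsilon)$ epochs contain a window $\mathcal J$ of $h$ epochs on which $\mathrm{Dec}_i(\mathcal J)\le\epsilon\Delta$ for all $i$.

*Proof.* If $\Delta=0$, then $x$ is nondecreasing. Otherwise, rescale so that $\Delta=1$. Let $y$ be the $F$-trajectory started at $u-\mathbf 1$. For all $n\ge n_0$,

$$
F(y_n)\ge y_n,\qquad 0\le x_n-y_n\le2\cdot\mathbf 1 .
$$

We prove the statement with "all $i$" replaced by "at least $j$ coordinates $i$", and with a length $\ell_j(h,\epsilon)$, by induction on $j$. For $j=0$, take $\ell_0(h,\epsilon)=h$.

Assume the statement for some $j<N$. Given $h$ and $\epsilon$, set

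$$
\epsilon'\triangleq\frac{\epsilon}{1+3hM},\qquad w\triangleq\Big\lceil\frac{16N}{\omega^h\,hM\,(\epsilon')^{3}}\Big\rceil,\qquad\ell_{j+1}(h,\epsilon)\triangleq\ell_j\big((w+1)h,\epsilon'\big).
$$

The induction hypothesis provides a window of $(w+1)h$ epochs and a set $B$ of $j$ coordinates, each of which has total decrease at most $\epsilon'$ on it. Split this window into windows $\mathcal J_1,\dots,\mathcal J_{w+1}$ of $h$ epochs. Let $s$ and $t$ be the first times in $\mathcal J_1$ and $\mathcal J_{w+1}$. It suffices to find $i\notin B$ and $l$ such that $\mathrm{Dec}_i(\mathcal J_l)\le3hM\epsilon'$.

*A nondecreasing comparison sequence.* Define $z$ by

$$
\begin{aligned}
&z_s(i)=x_s(i),&&z_{n+1}(i)=z_n(i)+(x_{n+1}(i)-x_n(i))^+,&&i\in B,\\
&z_s(i)=y_s(i),&&z_{n+1}(i)=z_n(i)+\alpha_n(i)\big(F_i(z_n)-z_n(i)\big),&&i\notin B.
\end{aligned}
$$

We have $z_s\ge y_s$, with equality off $B$. Hence $F_i(z_s)\ge z_s(i)$ for $i\notin B$. Identity (10) holds for $z$ in these coordinates, so induction on $n$ shows that $z$ is nondecreasing.

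Let $\tilde e_n\triangleq x_n-z_n$. For $i\notin B$, let row $i$ of $P_n$ be row $i$ of the matrix $P(x_n,z_n)$ in (9). For $i\in B$, let it be row $i$ of the identity. With $W_n$ as in Lemma 2, we have $\tilde e_{n+1}=W_n\tilde e_n$ off $B$, and $|\tilde e_n(i)|\le\epsilon'$ on $B$.

Now define $e_s\triangleq\tilde e_s$ and $e_{n+1}\triangleq W_ne_n$. The vector $e_n$ vanishes on $B$ and has entries in $[0,2]$. Moreover, $\|e_n-\tilde e_n\|\le\epsilon'$. This is immediate on $B$, and it follows off $B$ by induction because $W_n$ is stochastic. Since $z$ is nondecreasing, for $i\notin B$,

$$
(x_{n+1}(i)-x_n(i))^-\le|\tilde e_{n+1}(i)-\tilde e_n(i)|\le\alpha_n(i)\big(|v_n(i)|+2\epsilon'\big).
$$

It is therefore enough to find $i\notin B$ and $l$ with

$$
\sum_{n\in\mathcal J_l}\alpha_n(i)\,|v_n(i)|\le hM\epsilon'. \tag{12}
$$

*Case 1: $\|e_t\|\le\epsilon'$.* The entries of $e_n$ then stay in $[0,\epsilon']$ on $\mathcal J_{w+1}$, so $\|v_n\|\le\epsilon'$ there. Thus (12) holds with $l=w+1$ and any $i\notin B$.

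*Case 2: $e_t(i_0)>\epsilon'$ for some $i_0$.* Apply Lemma 2 with $\psi_t$ the unit mass at $i_0$. By part (i), $\psi_n^\top e_n>\epsilon'$ for $s\le n\le t$. Since $e_n$ vanishes on $B$ and is at most $2$, at each such time some coordinate outside $B$ has weight at least $\epsilon'/(2N)$.

The Lyapunov function is nonincreasing and takes values in $[0,4]$. Hence it decreases by at most $4/w$ across some $\mathcal J_l$ with $l\le w$. Choose $i\notin B$ with weight at least $\epsilon'/(2N)$ at the first time of $\mathcal J_{l+1}$. By part (ii) and (7),

$$
\psi_{n+1}(i)\ge\frac{\omega^h\epsilon'}{2N}\qquad\text{for all }n\in\mathcal J_l .
$$

Part (iii) then gives

$$
\sum_{n\in\mathcal J_l}\alpha_n(i)\,v_n(i)^2\le\frac{16N}{w\,\omega^h\epsilon'}\le hM(\epsilon')^2 .
$$

Since $\sum_{n\in\mathcal J_l}\alpha_n(i)\le hM$, the Cauchy–Schwarz inequality yields (12). ∎

**Corollary 4.** For every $\epsilon>0$ there is an integer $\bar\ell(\epsilon)\ge1$, depending otherwise only on $N,m,M$, such that in the setting of Proposition 3:

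(i) $\varphi_{n_k}\ge-\epsilon\Delta\mathbf 1$ for some $k\le\bar\ell(\epsilon)$;

(ii) if $F(u)=u$, then $\|\varphi_{n_k}\|\le\epsilon\Delta$ for some $k\le\bar\ell(\epsilon)$.

*Proof.* Again we may assume $\Delta=1$. Put $\epsilon'\triangleq(1-\exp(-m))\epsilon$.

(i) Proposition 3 gives an epoch $\{s,\dots,t-1\}$ on which every coordinate has total decrease at most $\epsilon'$. For $s\le n\le t$ we then have $x_n\le x_t+\epsilon'\mathbf 1$, so $F_i(x_n)\le\vartheta\triangleq F_i(x_t)+\epsilon'$. Hence

$$
x_{n+1}(i)-\vartheta\le(1-\alpha_n(i))(x_n(i)-\vartheta).
$$

With $\Pi\triangleq\prod_{n=s}^{t-1}(1-\alpha_n(i))\le\exp(-m)$, we obtain

$$
x_t(i)-\vartheta\le\Pi\,(x_s(i)-\vartheta)\le\Pi\,(x_t(i)-\vartheta+\epsilon').
$$

Rearranging gives $x_t(i)-F_i(x_t)\le\epsilon'/(1-\Pi)\le\epsilon$.

(ii) Apply Proposition 3 with tolerance $\epsilon'$ and $h=\ell(1,\epsilon')$. Since $u$ is a fixed point, $x$ is still within distance $1$ of $u$ at the start of the resulting window. Apply the proposition again from that time, with $h=1$, to $-x$ and the mirror of $F$. This gives an epoch on which the total increase and the total decrease of each coordinate are both at most $\epsilon'$. The argument for (i) now applies to both $x$ and $-x$. ∎

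### 5.3 Step 2: Alignment of the TD errors

In this step $\rho$ is fixed and $g\triangleq\rho^\star-\rho$. A *$\rho$-trajectory* is an $F$-trajectory for $F=T-\rho\mathbf 1$. Its residual is $\delta(x_n,\rho)$.

#### 5.3.1 Contraction from the error bound

**Lemma 5.** Let $\ell_*\triangleq\bar\ell(1/(2\kappa))$ and $K\triangleq3\ell_*\bar M+1$. Every $\rho$-trajectory satisfies

$$
E(x_n)\le(K-1)|g|+2^{-\lfloor k/\ell_*\rfloor}E(x_{n_0}),\qquad n\ge n_k. \tag{13}
$$

If $g\ge0$, then for every $q^\star\in\mathcal Q^\star$ and every $k$,

$$
\min_i\,(x_{n_{k+1}}-q^\star)(i)\ge\min_i\,(x_{n_k}-q^\star)(i)+\omega mg. \tag{14}
$$

*Proof.* First let $g=0$. The points of $\mathcal Q^\star$ are then fixed points, so $E(x_n)$ is nonincreasing. By Corollary 4(ii), applied with the nearest point of $\mathcal Q^\star$, and by (2), $E$ is halved within any $\ell_*$ epochs.

For general $g$, compare $x$ with the $\rho^\star$-trajectory started from $x_{n_k}$. By (11),

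$$
E(x_{n_{k+\ell_*}})\le\tfrac12E(x_{n_k})+\ell_*\bar M|g|,
$$

and $E(x_n)\le E(x_{n_k})+\ell_*\bar M|g|$ at intermediate times. Iterating gives (13).

For (14), put $e_n=x_n-q^\star$. By (9), $e_{n+1}=W_ne_n+g\alpha_n$ with $W_n$ as in Lemma 2. Let $\psi_{n_{k+1}}$ be the unit mass at $i$. Lemma 2(i)–(ii) and (7) give

$$
e_{n_{k+1}}(i)=\psi_{n_k}^\top e_{n_k}+g\sum_{n\in J_k}\psi_{n+1}^\top\alpha_n\ge\min_je_{n_k}(j)+g\,\omega m .\qquad∎
$$

#### 5.3.2 All residuals acquire the correct sign

Define

$$
h\triangleq\Big\lceil\frac{2K+1}{\omega m}\Big\rceil,\qquad c_1\triangleq\tfrac12\omega^{h+1},\qquad C_1\triangleq2K+1 .
$$

**Proposition 6.** For every $\epsilon>0$ there is an integer $L$, depending only on $\epsilon$, the MDP, $m$ and $M$, with the following property. For every $\rho$-trajectory, every $n\ge n_L$ and every $i$, there is $\theta_n(i)\in[c_1,C_1]$ such that

$$
\big|\delta(x_n,\rho)(i)-\theta_n(i)\,g\big|\le\epsilon E(x_{n_0}),\qquad E(x_n)\le K|g|+\epsilon E(x_{n_0}). \tag{15}
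$$

*Proof.* Put $E_0\triangleq E(x_{n_0})$ and $\epsilon_1\triangleq\epsilon/(2K)$. By (13), there is $L_1$, independent of the trajectory, such that

$$
E(x_n)\le(K-1)|g|+\epsilon_1E_0\qquad\text{for }n\ge n_{L_1}.
$$

This proves the second inequality in (15). If $|g|\le\epsilon_1E_0$, then $2E(x_n)\le\epsilon E_0$, and (1) gives the first inequality with $\theta_n(i)=1$.

Now let $|g|>\epsilon_1E_0$. For $n\ge n_{L_1}$ we have $E(x_n)\le K|g|$, and hence $\|\delta(x_n,\rho)\|\le C_1|g|$. It remains to prove that $\delta(x_n,\rho)(i)/g\ge c_1$ after a bounded number of further epochs. The rest of the argument uses only these bounds and the topicality of $T$. Passing to the mirror if necessary, we may assume $g>0$.

Let $\epsilon_2\triangleq c_1/(1+2(h+1)\bar M)$.

**Claim.** If $k\ge L_1$ and $\delta(x_{n_k},\rho)\ge-\epsilon_2g\mathbf 1$, then $\delta(x_n,\rho)\ge c_1g\mathbf 1$ for $n_{k+h}\le n\le n_{k+h+1}$.

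To prove the claim, let $\rho'\triangleq\rho-\epsilon_2g$, and let $x'$ be the $\rho'$-trajectory started from $x_{n_k}$ at time $n_k$. Its initial residual is nonnegative, so $x'$ is nondecreasing. Choose $q^\star\in\mathcal Q^\star$ within distance $Kg$ of $x_{n_k}$. Since $\rho^\star-\rho'\ge g$, (14) gives, for $n\ge n_{k+h}$,

$$
x'_n\ge q^\star+(h\omega m-K)g\mathbf 1\ge x_{n_k}+g\mathbf 1 .
$$

Unroll (10) for $x'$ from time $n_k$. All terms are nonnegative. So, by (7), for $n_{k+h}\le n\le n_{k+h+1}$,

$$
\delta(x'_n,\rho')\ge\omega^{h+1}\big(Tx'_n-Tx_{n_k}\big)\ge2c_1g\mathbf 1 .
$$

On the other hand, (11) gives

$$
\|\delta(x'_n,\rho')-\delta(x_n,\rho)\|\le\epsilon_2g+2(h+1)\bar M\epsilon_2g=c_1g .
$$

This proves the claim.

Every $q^\star\in\mathcal Q^\star$ satisfies $Tq^\star-\rho\mathbf 1\ge q^\star$. We can therefore apply Corollary 4(i) from time $n_{L_1}$, with $\Delta=Kg$. It shows that the hypothesis of the claim holds for some $k_*$ between $L_1$ and $L_1+\bar\ell(\epsilon_2/K)$.

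By the claim, the residual is nonnegative at time $n_{k_*+h}$, and by (10) it stays nonnegative. The claim then applies to every $k\ge k_*+h$, so $\delta(x_n,\rho)\ge c_1g\mathbf 1$ for all $n\ge n_{k_*+2h}$. Take $L\triangleq L_1+\bar\ell(\epsilon_2/K)+2h$. ∎

### 5.4 Step 3: Linear convergence by a small-gain argument

Fix $\epsilon\triangleq c_1/(16(K+2))$, and take $L$ from Proposition 6. We require $\bar b\le1/C_1$, and impose two further bounds on $\bar b$ below.

**Growth over $L+1$ epochs.** By (1), $\|\hat\delta_n\|\le2(Z_n+\sigma)$. Hence

$$
Z_{n+1}+\sigma\le\Big(1+2\|\alpha_n\|+2\sum_i\beta_n(i)\Big)(Z_n+\sigma).
$$

With $\Gamma\triangleq\exp(2(L+1)(\bar M+1))$, it follows that

$$
Z_n+\sigma\le\Gamma\,(Z^k+\sigma),\qquad n_k\le n\le n_{k+L+1}. \tag{16}
$$

**Proof of (8).** Let $k\ge L$ and $n_{k-L}\le n\le n_{k+1}$. By (16),

$$
|\rho_n-\rho_{n_k}|\le2(L+1)\Gamma\,\bar b\,(Z^{k-L}+\sigma).
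$$

Let $x$ be the $\rho_{n_k}$-trajectory started from $Q_{n_{k-L}}$ at time $n_{k-L}$. The sequence $Q$ obeys the same recursion as $x$, with a perturbation of norm at most $\sigma+|\rho_n-\rho_{n_k}|$. By (11), there is $C_L$, depending only on $L$ and $\bar M$, such that

$$
\max\big\{\|Q_n-x_n\|,\ \|\hat\delta_n-\delta(x_n,\rho_{n_k})\|\big\}\le C_L\big(\bar bZ^{k-L}+\sigma\big).
$$

Require $\bar b\le\epsilon/C_L$. Proposition 6 then gives $E^{k+1}\le K|g^k|+\zeta^k$ and

$$
|\hat\delta_n(i)-\theta_n(i)g^k|\le\zeta^k,\qquad n\in J_k .
$$

Substitute this into $g^{k+1}=g^k-\sum_{n\in J_k}\sum_i\beta_n(i)\hat\delta_n(i)$. The sum of $\beta_n(i)\theta_n(i)$ over the epoch lies in $[c_1b_k,1]$. This gives the first inequality in (8).

**Solution of (8).** Require finally that $(1-c_1\bar b/2)^{L+1}\ge1/2$. Define

$$
\Theta^k\triangleq C_2\Big(Z^0\prod_{j<k}(1-c_1b_j/2)+\sigma\Big),\qquad C_2\triangleq\max\{2\Gamma,\ 4C_L/c_1\}.
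$$

Then $(1-c_1b_k/2)\Theta^k\le\Theta^{k+1}\le\Theta^k$ and $\Theta^{k-L}\le2\Theta^{k+1}$. We show by induction that

$$
|g^k|\le\Theta^k,\qquad E^k\le(K+1)\Theta^k .
$$

For $k\le L$ this follows from (16). Suppose that it holds up to some $k\ge L$. Then

$$
\zeta^k\le4\epsilon(K+2)\Theta^{k+1}+C_L\sigma\le\tfrac{c_1}{2}\Theta^{k+1}.
$$

The first inequality in (8) gives $|g^{k+1}|\le(1-c_1b_k/2)\Theta^k\le\Theta^{k+1}$. Since $b_k\le1/(2K+1)$, we also have $K\Theta^k\le(K+\frac12)\Theta^{k+1}$. The second inequality in (8) therefore gives $E^{k+1}\le(K+1)\Theta^{k+1}$, which completes the induction.

Combining this with (16) proves (6), with $c=c_1/2$.

If $\sigma=0$ and $\inf_kb_k>0$, then $\max_{n\in J_k}Z_n$ decays geometrically in $k$. The path length of $(Q_n,\rho_n)$ during epoch $k$ is at most $2(\bar M+1)\max_{n\in J_k}Z_n$. The sequence thus converges R-linearly, and its limit solves (P). ∎

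## 6 Proofs of Theorems 2 and 3

We first absorb the sampling noise into the perturbation allowed by Theorem 1. We then verify the schedule conditions along a trajectory, and finally estimate the noise epoch by epoch.

### 6.1 Step 1: Proof of Theorem 2

Let $w_n\triangleq\hat\delta_n-\delta(Q_n,\rho_n)$, with $w_n(i)\triangleq0$ for pairs that are not sampled. Following the rescaling idea of [21], put $G_n\triangleq1+\max_{j\le n}Z_j$.

We have $\mathbb E[w_n\mid\mathcal F_n]=0$. The conditional variance of $w_n(i)$ is at most a constant times $1+\mathrm{sp}(Q_n)^2$. By Lemma 1, this is at most a constant times $G_n^2$. Hence the martingale series

$$
\sum_n\alpha_n(i)w_n(i)/G_n,\qquad\sum_n\beta_n(i)w_n(i)/G_n
$$

have almost surely summable conditional variances, and so converge almost surely. Fix a sample path on which they converge and the hypotheses of the theorem hold.

For $s\le t$, define

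$$
U_{s,t}\triangleq\sum_{j=s}^{t-1}D_jw_j,\qquad u_{s,t}\triangleq\sum_{j=s}^{t-1}\beta_j^\top w_j,\qquad\sigma_{s,n}\triangleq\max_{s\le t\le n}\big(\|U_{s,t}\|+|u_{s,t}|\big).
$$

Since $G_n$ is positive and nondecreasing, summation by parts gives $\sigma_{s,n}\le\epsilon_sG_n$ for all $n\ge s$, where $\epsilon_s\to0$ as $s\to\infty$.

Take $s=n_k$. The pair $(Q_t-U_{s,t},\ \rho_t-u_{s,t})$ satisfies (3) with $\delta(Q_t,\rho_t)$ in place of $\hat\delta_t$. Up to time $n$, this vector differs from the residual of the pair by at most $2\sigma_{s,n}$. The bound (6) at time $n$ does not involve later perturbations, which we may set to zero. Thus, for $n\in J_l$ and $l\ge k$,

$$
Z_n\le C\exp\Big(-c\sum_{j=k}^{l-1}b_j\Big)Z_{n_k}+(2C+1)\,\sigma_{n_k,n}. \tag{17}
$$

Choose $k$ with $(2C+1)\epsilon_{n_k}\le1/2$. Then (17) implies $G_n\le G_{n_k}+CZ_{n_k}+G_n/2$, so $G_\infty\triangleq\sup_nG_n<\infty$.

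Since $\sum_jb_j=\infty$, (17) now gives $\limsup_nZ_n\le(2C+1)\epsilon_{n_k}G_\infty$ for every $k$. Therefore $Z_n\to0$.

Finally, let $\pi$ be a deterministic policy that is greedy for $q$, and put $v(s)=q(s,\pi(s))$. By (1), the reward vector $r_\pi$ and transition matrix $P_\pi$ of $\pi$ satisfy

$$
r_\pi+P_\pi v-v\ge(\rho^\star-2E(q))\mathbf 1 .
$$

Averaging along the chain shows that the reward rate of $\pi$ is at least $\rho^\star-2E(q)$ from every state. There are finitely many deterministic policies, so $\pi$ is optimal once $E(q)$ is small enough. ∎

### 6.2 Step 2: Proof of Theorem 3(i)

Let $d$ be the number of states and $p_{\min}$ the smallest positive transition probability. Divide time into blocks $\{jd,\dots,jd+d-1\}$, and let $X_j(i)$ indicate a visit to the pair $i$ in block $j$. Since the MDP is communicating,

$$
\mathbb E[X_j(i)\mid\mathcal H_{jd}]\ge p_0\triangleq(\mu p_{\min})^d .
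$$

Put $\tilde\lambda_j\triangleq\lambda_{(j+1)d}$. By monotonicity, $\sum_j\tilde\lambda_j=\infty$. After discarding finitely many blocks, group the others into deterministic epochs with $1\le\sum_j\tilde\lambda_j\le2$ in each.

The martingale $\sum_j\tilde\lambda_j\big(X_j(i)-\mathbb E[X_j(i)\mid\mathcal H_{jd}]\big)$ converges almost surely, so its increment over epoch $k$ tends to zero. Almost surely, for all large $k$,

$$
\frac{p_0}{2}\le\sum_{n\in J_k}\alpha_n(i)\le\sum_{n\in J_k}\lambda_n\le d\,(\lambda_{n_k}+2)\le3d .
$$

After a finite random number of epochs, Assumption 2 therefore holds with $m=p_0/2$ and $M=3d$. Set $\bar\eta\triangleq\bar b/M$. Then $b_k\le\bar b$ for all large $k$, and $\sum_n\gamma_n^2<\infty$.

For both algorithms, $\mathbb E[\chi_n\mid\mathcal H_n]\ge\mu$. The martingale $\sum_n\gamma_n(\chi_n-\mathbb E[\chi_n\mid\mathcal H_n])$ converges almost surely. Hence $\sum_n\gamma_n\chi_n=\infty$, that is, $\sum_kb_k=\infty$. Theorem 2 applies. ∎

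### 6.3 Step 3: Proof of Theorem 3(ii)

Keep the epochs of Step 2, for which $1\le\sum_{n\in J_k}\lambda_n\le M$ when $k$ is large. The last martingale in Step 2 shows that $b_k\ge\eta\mu/2$ for all large $k$. Choose an integer $h'\ge1$ with $C\exp(-ch'\eta\mu/2)\le1/2$.

With bounded rewards, $w_n/G_n$ is bounded by a deterministic constant. Also $\sum_{n\in J_k}\lambda_n^2\le M\lambda_{n_k}$. Apply the maximal Azuma–Hoeffding inequality to the normalized series of Step 1 within each epoch. The Borel–Cantelli lemma and summation by parts then give, almost surely,

$$
\sigma_{n_k,n_{k+h'}}=O(s_k),\qquad s_k\triangleq\sqrt{\lambda_{n_k}\log k}.
$$

By (17),

$$
Z^{k+h'}\le\tfrac12Z^k+O(s_k),\qquad\max_{n\in J_k}Z_n=O(Z^k+s_k). \tag{18}
$$

If $\nu<1$, then $n_k\asymp k^{1/(1-\nu)}$ and $s_k\asymp k^{-\nu/(2-2\nu)}\sqrt{\log k}$. Iterating (18) gives $\max_{n\in J_k}Z_n=O(s_k)$, which is the stated rate.

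If $2/3<\nu<1$, then $\sum_ks_k<\infty$. The same holds for $\nu=1$, because $n_k$ then grows at least geometrically. By (18), $\sum_kZ^k<\infty$. The largest displacement of $Q_n$ within epoch $k$ is $O(Z^k+s_k)$, so $Q_n$ is a Cauchy sequence. Its limit lies in the closed set $\mathcal Q^\star$. ∎

## 7 Proof of Theorem 4

The mechanism is a selection bias. A bad reward can cost the chosen action its greedy status, and the late test then discards that reward. We show that this creates an upward drift near $\rho=1/2$, and then that the fluctuations cannot overcome it.

Take one state and $N\ge1/\epsilon$ actions, each with reward $\pm1$ with equal probability. Thus $\rho^\star=0$. The parameter $\epsilon\in(0,1/4)$ is fixed below. At each step, independently of the past, the agent *exploits* with probability $1-\epsilon$ by choosing the first greedy action. Otherwise it chooses an action uniformly.

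When the test is passed, $\rho_{n+1}=\rho_n+\gamma_n(R_n-\rho_n)$. Hence $|\rho_n|\le1$. Let $V_n$ and $\bar Q_n$ be the maximum and the mean of the entries of $Q_n$, and set

$$
H_n\triangleq V_n-\bar Q_n\ge0,\qquad Y_n\triangleq\rho_n-\tfrac32\eta_nH_n .
$$

Since $\eta_n$ is nonincreasing,

$$
Y_{n+1}-Y_n\ge X_n\triangleq(\rho_{n+1}-\rho_n)-\tfrac32\eta_n(H_{n+1}-H_n).
$$

### 7.1 Step 1: Upward drift near $\rho=1/2$

Let $\mathrm{gap}_n\ge0$ be the difference between the two largest entries of $Q_n$. Put

$$
o_n\triangleq(1+\rho_n-\mathrm{gap}_n/\lambda_n)^+,\qquad I_n\triangleq1\{o_n>0\}.
$$

On an exploiting step, the reward $+1$ raises $V_n$ by $\lambda_n(1-\rho_n)$ and passes the test. The reward $-1$ lowers $V_n$ by $\lambda_n(1+\rho_n-o_n)$ and passes the test exactly when $I_n=0$. Let $\mathbb E'$ denote expectation given $\mathcal H_n$ and given that step $n$ exploits. Then

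$$
\begin{aligned}
\mathbb E'[\rho_{n+1}-\rho_n]&=\gamma_n\Big(-\rho_n+\frac{1+\rho_n}{2}I_n\Big),\\
\mathbb E'[H_{n+1}-H_n]&=\lambda_n\Big(-\Big(1-\frac1N\Big)\rho_n+\frac{o_n}{2}\Big).
\end{aligned}
$$

Let $I'_n=0$ if step $n-1$ exploited and received the reward $+1$, and let $I'_n=1$ otherwise. For $n\ge1$ these variables are independent, with mean $\bar I\triangleq(1+\epsilon)/2$.

If $I'_n=0$, then $\mathrm{gap}_n\ge\lambda_{n-1}(1-\rho_{n-1})\ge\lambda_n(1-\rho_n)$. Consequently, for $\rho_n\ge0$,

$$
o_n\le2\rho_nI_n+(1-\rho_n)I'_n .
$$

Substituting into the two expectations gives

$$
\frac{\mathbb E'[X_n]}{\gamma_n}\ge\frac{\rho_n}{2}-\frac{3\rho_n}{2N}+\Big(\frac12-\rho_n\Big)I_n-\frac34(1-\rho_n)I'_n .
$$

On any step, $V_{n+1}\le V_n+2\lambda_n$ and $\bar Q_{n+1}\ge\bar Q_n-2\lambda_n$, so $X_n\ge-8\gamma_n$. Define $X'_n\triangleq X_n$ on exploiting steps and $X'_n\triangleq-8\gamma_n$ on the others. Then $X'_n\le X_n$ and $|X'_n|\le8\gamma_n$. There is an absolute constant $C_0$ such that, whenever $|\rho_n-1/2|\le\epsilon$,

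$$
\mathbb E[X'_n\mid\mathcal H_n]\ge\gamma_n\Big(\frac14-\frac38I'_n-C_0\epsilon\Big).
$$

Fix $\epsilon$ so small that $\frac14-\frac38\bar I=\frac{1-3\epsilon}{16}\ge C_0\epsilon$. Then, whenever $|\rho_n-1/2|\le\epsilon$,

$$
Y_{n+1}-Y_n\ge\xi_n\triangleq\big(X'_n-\mathbb E[X'_n\mid\mathcal H_n]\big)-\tfrac38\gamma_n(I'_n-\bar I). \tag{19}
$$

### 7.2 Step 2: Control of the fluctuations

Let $\vartheta\triangleq\epsilon/4$. Apart from one initial term of size $O(\lambda_0)$, the partial sums of $\xi_n$ are the sum of two martingales with increments $O(\lambda_n)$. Since $\sum_n\lambda_n^2\to0$ as $n_*\to\infty$, Doob's inequality shows that, for large $n_*$, all these partial sums lie in $[-\vartheta,\vartheta]$ with probability at least $3/4$. This choice of $n_*$ does not depend on $(\eta_n)$.

Next, let $\Psi_n\triangleq\sum_a(Q_n(a)-\bar Q_n)^2$, so that $\Psi_0=0$ and $H_n^2\le\Psi_n$. Let $\tau$ be the first time at which $\rho_n<1/2-\epsilon$ or $\Psi_n>\vartheta^2$. Before $\tau$, the TD error is at most $4$ in absolute value. Expanding the square gives

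$$
\mathbb E[\Psi_{n+1}-\Psi_n\mid\mathcal H_n]\le-2\lambda_n\Big((1-\epsilon)\rho_nH_n+\frac{\epsilon}{N}\Psi_n\Big)+16\lambda_n^2\le16\lambda_n^2 .
$$

Hence $\mathbb P(\tau<\infty,\ \Psi_\tau>\vartheta^2)\le16\vartheta^{-2}\sum_n\lambda_n^2$. Enlarge $n_*$ so that this is at most $1/4$ and $2\lambda_0\le\epsilon$.

With probability at least $1/2$, neither exceptional event occurs. On that event, suppose $\tau<\infty$, so that $\rho_\tau<1/2-\epsilon$. Let $t<\tau$ be the last time with $\rho_t\ge1/2$. The increments of $\rho_n$ are at most $\epsilon$, so $|\rho_n-1/2|\le\epsilon$ for $t\le n<\tau$. Summing (19) gives

$$
\rho_\tau\ge Y_\tau\ge Y_t-2\vartheta\ge\tfrac12-\tfrac32\vartheta-2\vartheta>\tfrac12-\epsilon,
$$

a contradiction. Thus $\tau=\infty$, and $\rho_n\ge1/4$ for all $n$. ∎

## 8 Conclusion

R-learning and Differential Q-learning converge on all finite communicating MDPs, with a global clock and history-dependent exploration, provided that the reward rate is learned slowly enough. The reason is that all expected TD errors align with the error in the reward rate. Any selection of them made before the transition is observed therefore corrects the estimate in the right direction. A selection made afterwards need not do so.

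Our results are tabular and require comparable update speeds. The threshold $\bar\eta$ produced by the proof is very small, and we have not determined its true size. It plays no role when $\gamma_n/\lambda_n\to0$.

## Appendix A: Proof of Lemma 1

Let $T_0q\triangleq Tq-r$. We first show that $T_0q=q$ forces $q$ to be constant.

Put $v(s)=\max_aq(s,a)$. The set where $v$ is minimal is closed under all actions. The set where $v$ is maximal is closed under a greedy policy. Each set contains a recurrent class of some stationary policy, and hence meets $\mathcal S_0$. The first set, being closed under all actions, then contains $\mathcal S_0$. The two sets therefore intersect, so $v$ is constant, and so is $q=T_0q$.

The function $q\mapsto\|T_0q-q\|$ is continuous, positively homogeneous and invariant under adding constants. By compactness of $\{q:\min_iq(i)=0,\ \max_iq(i)=1\}$, there is $\kappa_0$ such that

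$$
\mathrm{sp}(q)\le\kappa_0\|T_0q-q\|\le\kappa_0\big(\|\delta(q,\rho^\star)\|+\|r\|+|\rho^\star|\big).
$$

Thus $\mathrm{sp}$ is bounded on $\mathcal Q^\star$. Since $E(q)\le\mathrm{sp}(q)+\mathrm{sp}(q^\star)$ for any $q^\star\in\mathcal Q^\star$, there is $\kappa_1$ with

$$
E(q)\le\kappa_1\big(1+\|\delta(q,\rho^\star)\|\big). \tag{20}
$$

For a deterministic policy $\pi$, let $\mathcal C_\pi$ be the polyhedron of tables for which $\pi$ is greedy. These finitely many polyhedra cover $\mathbb R^N$, and $\delta(\cdot,\rho^\star)$ is affine on each. It suffices to prove (2) on each of them.

If $\mathcal C_\pi$ meets $\mathcal Q^\star$, we use Hoffman's theorem [8]: the distance from a point to a nonempty polyhedron is at most a constant times the largest violation of the linear constraints defining it. Applied to $\mathcal C_\pi\cap\mathcal Q^\star$, this gives (2) on $\mathcal C_\pi$.

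Otherwise, consider the minimization of $\|\delta(\cdot,\rho^\star)\|$ over $\mathcal C_\pi$. This is a feasible linear program that is bounded below, so its minimum $\epsilon_\pi$ is attained, and $\epsilon_\pi>0$. Then (20) gives (2) on $\mathcal C_\pi$ with constant $\kappa_1(1+1/\epsilon_\pi)$. ∎
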